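\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand\av[1]{\langle #1\rangle}

\begin{document}

\title{A Criterion for Ensemble Inequivalence in Systems with Arbitrary Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inequivalence of the microcanonical and canonical ensembles is usually traced to long-range forces or to a mean-field structure. We determine exactly which couplings allow it. For classical or quantum spins coupled through any matrix with bounded row sums, the two entropies coincide for every Hamiltonian if and only if the system can be broken into subextensive parts by cutting a subextensive total coupling. For homogeneous systems the outcome depends on the number $k$ of eigenvalues of the coupling matrix that merge with the largest one, itself included. If $k$ is infinite, the ensembles are equivalent. If $k$ is finite, then at a generic first order transition the entropies agree at exactly $k+1$ equally spaced energies of the latent heat interval. The Blume--Emery--Griffiths model alone distinguishes the two cases. Finally, we add a power-law ferromagnetic interaction, with exponent below the dimension, to any finite-range quantum Hamiltonian. For almost all values of the field and of the coupling, a first order transition then produces inequivalence precisely when the magnetization jumps.
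\end{abstract}

\maketitle

\noindent PACS number(s): 05.20.Gg, 05.30.-d, 05.50.+q, 05.70.Fh

\section{Introduction}

For short-range lattice systems the microcanonical entropy $S_M$ equals the canonical entropy $S_C$ in the thermodynamic limit~\cite{Ruelle}. This can fail for non-integrable interactions~\cite{Thirring,BMR,Review}. Leyvraz and Ruffo~\cite{LR} explained the failure for systems of \emph{mean-field type}, whose partition function is a Laplace integral over an order parameter with an analytic exponent. They obtained $S_M$ as a max-min and $S_C$ as the corresponding min-max, so that $S_M\le S_C$. This shows that the entropies may differ. It does not show when they must, and it leaves out systems that are not of mean-field type.

It is known in general that the ensembles are equivalent exactly when $S_M$ is concave, so that inequivalence requires a latent heat~\cite{EHT,Touchette}. To apply this criterion, however, one needs the entropy. Bouchet and Barr\'e~\cite{BB} classified the generic singularities, starting from a smooth mean-field variational problem. Mori~\cite{Mori} bounded the entropy of power-law models and showed that their microcanonical states need not be uniform. For long-range quantum systems, Defenu, Mukamel and Ruffo~\cite{DMR} expect inequivalence at every first order transition and leave the power-law case open. Inequivalence also occurs far from mean field. It was found by the cavity method for the Potts model on random regular graphs~\cite{BG}, and within certain energy valleys of a code on an expander~\cite{SH}. For Potts models on locally tree-like expanders, the coexistence of two phases has been described rigorously~\cite{HJP,DZ}.

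To our knowledge, no necessary and sufficient condition on the couplings has been given. In this paper we prove one, and we determine the energies at which the inequality $S_M\le S_C$ is strict at a generic first order transition. We assume neither a mean-field structure nor analyticity, and the spins may be classical or quantum.

Some ingredients are borrowed. The proof of equivalence is a version of the classical subadditivity argument~\cite{Ruelle}. Our use of generic couplings follows the convexity approach to the Gibbs phase rule~\cite{Israel}. That a spectral gap keeps pure phases from approximating mixtures is, in another setting, the idea behind a theorem of Glasner and Weiss~\cite{GW}.

\section{Couplings and Ensemble Inequivalence}

Consider $N$ spins, each with a Hilbert space of fixed finite dimension. Classical spins correspond to diagonal operators. The geometry is specified by a symmetric matrix $J$ with non-negative entries and unit row sums, which may depend on $N$ in any way. Every matrix of coupling strengths with bounded row sums takes this form after a rescaling and a change of the diagonal. The cost of a partition of the sites is
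\begin{equation}
\kappa=\frac1N\sum_{x\not\sim y}J_{xy},
\end{equation}
where the sum runs over pairs in different parts. We call $J$ \emph{fragmentable} if there are partitions with $\kappa\to0$ whose largest part has $o(N)$ sites.

Observables, including the Hamiltonian $H$, are taken per site. They have the form $A=N^{-1}\sum_i\Phi_i$, where $\Phi_i$ is Hermitian and acts on a set $X_i$ of sites. We always assume
\begin{equation}
|A|_*=\sup_N\max_x\sum_{i:\,x\in X_i}\|\Phi_i\|<\infty .
\end{equation}
We say that $A$ is \emph{carried by} $J$ if, for any partitions with $\kappa\to0$, the terms that meet more than one part have total norm $o(N)$. This allows all one-site terms and all pair terms of norm $O(J_{xy})$, of either sign. The property is preserved by series that converge absolutely in $|\cdot|_*$.

Let $\Omega_N(\epsilon,\delta)$ count the eigenvalues of $H$ within $\delta$ of $\epsilon$, and put
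\begin{align}
p(A)&=\lim_N\frac1N\ln{\rm Tr}\,e^{-NA},\\
S_C(\epsilon)&=\inf_\beta\,[\beta\epsilon+p(\beta H)],\\
S_M(\epsilon)&=\lim_{\delta\to0}\limsup_N\frac1N\ln\Omega_N(\epsilon,\delta).
\end{align}
Clearly $S_M\le S_C$. Let $0=\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $1-J$. For sequences as general as ours, limits need not exist. We therefore work along any subsequence of sizes on which each $\lambda_j$ converges and $p$ exists on the closed span of the countably many observables under discussion. A diagonal argument provides such a subsequence.

We call $\epsilon$ a \emph{contact energy} if $S_M(\epsilon)=S_C(\epsilon)$. The one-sided derivatives of $-p(\beta H)$ in $\beta$ bound an interval $I_\beta=[\epsilon_-,\epsilon_+]$, on which $S_C(\epsilon)=\beta\epsilon+p(\beta H)$. A \emph{first order transition} is a value $\beta\ne0$ with $\epsilon_-<\epsilon_+$. An observable $F$ \emph{jumps} at $\beta$ if $p(\beta H+tF)$ is not differentiable at $t=0$.

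\begin{theorem}\label{t1}
If $J$ is fragmentable, then $S_M=S_C$ at all energies for every Hamiltonian carried by $J$. If it is not, then $J$ carries a classical spin-1 Hamiltonian, with one-site and pair terms only, for which $S_M\ne S_C$ along a subsequence.
\end{theorem}

Now let $k\in\{1,2,\dots,\infty\}$ be the number of $\lambda_j$ that tend to zero. For finite $k$ put $\lambda=\lim\lambda_{k+1}>0$ and $\gamma=1-\lambda/2<1$. We call $J$ \emph{homogeneous} if it is preserved by a transitive group of permutations of the sites, such as the translations of a torus. The following is proved in Appendix A.

\begin{proposition}\label{p1}
A homogeneous $J$ is fragmentable if and only if $k=\infty$. If $k$ is finite, then for large $N$ the sites split into $k$ blocks, permuted transitively by the group, with $\kappa\to0$.
\end{proposition}

We say that $J$ \emph{has $k$ blocks} if $k$ is finite and either $k=1$ or $J$ is homogeneous. No symmetry is assumed when $k=1$. When $k>1$ we consider only observables whose terms are permuted by the group.

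Write an observable as $F=N^{-1}\sum_xf_x$, with $f_x=\sum_{i:\,x\in X_i}\Phi_i/|X_i|$, and define for $\ell\ge1$
\begin{equation}
Q_\ell(F)=\frac1N\sum_{x,y}(M^\ell)_{xy}f_xf_y,\qquad M=\frac{1+J}2 .
\end{equation}
This couples terms of $F$ that are at most $\ell$ steps apart on the graph of $J$, and $|Q_\ell(F)|_*\le2|F|_*^2$. If $F$ is carried by $J$, so is $Q_\ell(F)$. Indeed, a product of two terms is cut only if a factor is cut or $x\not\sim y$, and $N^{-1}\sum_{x\not\sim y}(M^\ell)_{xy}\le\ell\kappa$.

\begin{theorem}\label{t2}
Let $J$ have $k$ blocks and carry $F_1,F_2,\dots$. Let $H=\sum_jg_jF_j$, where the $g_j$ are independent and uniform on intervals of positive length, with $\sum_j\max|g_j|\,|F_j|_*<\infty$. The following holds with probability one. If the list contains $F$ and all $Q_\ell(F)$, then at every first order transition at which $F$ jumps, the contact energies in $I_\beta$ are exactly
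\begin{equation}
\epsilon_-+\frac jk(\epsilon_+-\epsilon_-),\qquad j=0,1,\dots,k .
\label{points}
\end{equation}
If the list is closed under all the operations $Q_\ell$, this holds at every first order transition.
\end{theorem}

Before turning to the proofs, we note some consequences.
\begin{enumerate}
\item Any Hamiltonian $H^0$ carried by $J$ may be taken as $F_1$, and the list closed under the $Q_\ell$. Theorem~\ref{t2} then describes almost every perturbation of $H^0$ within this list, however small and however fast its coefficients decay. If $F$ is the magnetization, a field and pair couplings suffice for all transitions at which $F$ jumps.

\item For $k=1$ the ensembles generically disagree in the whole interior of every latent heat interval. This covers all bounded-degree graphs with a spectral gap, random regular graphs among them~\cite{Friedman}. There each $Q_\ell$ preserves finiteness of the range.

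\item The spectral gap takes the place of the mean-field assumption of Ref.~\cite{LR}. We shall see that for $k=1$ it makes $Q_\ell(F)$ converge to $F^2$, so that a mean-field interaction is a limit of local ones.

\item Put two identical generic systems with $k=1$ in thermal contact, each at the midpoint of $I_\beta$. The pair has $k=2$, so its entropy rises strictly and reaches exactly the canonical value. Such an increase was anticipated in Ref.~\cite{LR} and studied for a specific model in Ref.~\cite{RLL}.

\item Exceptional Hamiltonians must be allowed. The average of the nearest-neighbour and all-to-all matrices on a two-dimensional torus has $k=1$. It carries the nearest-neighbour Potts model, which has a latent heat when the number of states is large~\cite{KS}, and has equivalent ensembles.
\end{enumerate}

Let $S(\omega)$ be the von Neumann entropy per site of a state $\omega$. The Gibbs variational principle gives $S(\omega)-\beta\av H\le p(\beta H)+o(1)$. An \emph{equilibrium sequence} at $\beta$ is a sequence of states, along some subsequence of sizes, for which the left side tends to $p(\beta H)$. We call $A$ \emph{sharp with value} $a$ in such a sequence if $\av{(A-a)^2}\to0$.

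\begin{lemma}\label{l1}
Let $K$ be the closed interval bounded by the one-sided derivatives of $-p(\beta H+tA)$ at $t=0$.
\begin{enumerate}
\item[(i)] In every equilibrium sequence, the distribution of $A$ concentrates on $K$.
\item[(ii)] Each end of $K$ is the sharp value of $A$ in some equilibrium sequence, defined for all sizes.
\item[(iii)] A point $\epsilon\in I_\beta$ is a contact energy if and only if $H$ is sharp with value $\epsilon$ in some equilibrium sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the variational principle for $\beta H+tA$, all limit points of $\av A$ in equilibrium sequences lie in $K$. Suppose that concentration fails. Then there is a continuous $u$ with values in $[0,1]$, supported in a closed half-line disjoint from $K$, such that $w=\av{u(A)^2}$ stays away from zero along a subsequence. Put $v=(1-u^2)^{1/2}$ and define states $\omega',\omega''$ by
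\[
u(A)\,\omega\,u(A)=w\omega',\qquad v(A)\,\omega\,v(A)=(1-w)\omega'' .
\]
The map $\omega\mapsto w\omega'+(1-w)\omega''$ is a unital channel, so it does not lower the entropy. Only overlapping terms fail to commute, whence $\|[A,H]\|\le2|A|_*|H|_*/N$. By polynomial approximation, $u(A)$ and $v(A)$ commute with $H$ up to $o(1)$, so the mean energy changes by $o(1)$. The entropy of the mixture exceeds $wS(\omega')+(1-w)S(\omega'')$ by at most $N^{-1}\ln2$. Since both components obey the variational principle, $\omega'$ must be an equilibrium sequence. Its value of $\av A$ lies in the half-line, a contradiction.

(ii) Take Gibbs states of $\beta H+tA$, where $t$ tends slowly to zero from one side through points at which the pressure is differentiable. They form an equilibrium sequence, and $\av A$ tends to an end of $K$. Sharpness follows from (i).

(iii) At a contact energy, use the normalized spectral projections of $H$ on slowly shrinking windows. Conversely, if $H$ is sharp with value $\epsilon$, then $S(\omega)\le N^{-1}\ln\Omega_N(\epsilon,\delta)+o(1)$ for every $\delta>0$.
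\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $J$ be fragmentable, with parts $V_a$, and let $\epsilon\in I_\beta$. Mixing the two sequences of Lemma~\ref{l1}(ii) for $A=H$ gives an equilibrium sequence with $\av H\to\epsilon$. Replace each state by the product of its marginals on the $V_a$. By subadditivity the entropy does not decrease. Removing the cut terms changes $H$ by $o(1)$ in norm. What remains has the same mean in both states, and its variance in the product state is at most $|H|_*^2\sum_a(|V_a|/N)^2\to0$. Hence $\epsilon$ is a contact energy. The $I_\beta$ cover the interval on which $S_C$ is finite, except perhaps its ends. There equality follows because $S_M$ is upper semicontinuous and $S_C$ is continuous on that interval.

Now let $J$ not be fragmentable. For some $c\in(0,1)$ and infinitely many $N$, no partition has $\kappa\le c$ and all parts of size at most $cN$. We use the standard recursive splitting into expanders (see~\cite{MS}). Write $J(Y,Y')=\sum_{x\in Y,\,y\in Y'}J_{xy}$, and choose $h>0$ with $2h[1+\log_2(1/c)]<c$. Start from the trivial partition. Whenever a part $G$ with $|G|>cN$ has a subset $Y$ with $|Y|\le|G|/2$ and $J(Y,G\setminus Y)<h|Y|$, split off $Y$. A site lies on the smaller side at most $1+\log_2(1/c)$ times, so the final partition has $\kappa<c$. It must therefore contain a part $G$ with $|G|>cN$ and
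\[
J(Y,G\setminus Y)\ge h|Y|\qquad\text{whenever }Y\subset G,\ |Y|\le|G|/2 .
\]
Pass to a subsequence with $|G|/N\to w>0$. For spins $s_x=0,\pm1$, let $Y=\{x\in G:s_x\ne0\}$ and
\begin{equation}
NH=J(Y,G\setminus Y)+D|Y|,\qquad D=h/20 .
\end{equation}
The spins outside $G$ are free, and we omit their constant contribution to the entropy. The choices $Y=\emptyset$ and $Y=G$, with the concavity of $S_C$, give $S_C(Dw/2)\ge\frac12w\ln2$. If $|Y|\ge|G|/2$, then $NH\ge h(|G|-|Y|)+D|Y|\ge D|G|$. Thus $NH<D|G|$ forces $|Y|<|G|/2$, and then $|Y|<|G|/20$. There are at most $e^{|G|/4}$ such configurations on $G$. Hence $S_M(Dw/2)\le w/4<\frac12w\ln2$.
\end{proof}

\section{General Behaviour at First order Phase Transitions}

The proof of Theorem~\ref{t2} compares two facts. For generic couplings, each observable in the list is an affine function of the energy across a transition. With a spectral gap, the square of an observable is also approximated by members of the list.

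\begin{lemma}\label{l2}
Let $H=R+gF$. For all but countably many $g$, the following holds at every first order transition. There are numbers $a,b$ such that $F-bH$ is sharp with value $a$ in every equilibrium sequence. Moreover, $F$ jumps if and only if $b\neq0$.
\end{lemma}

\begin{proof}
The function $(u,v)\mapsto p(uR+vF)$ is convex. Its subdifferentials at distinct points are separated by a line, so their interiors are disjoint. Only countably many can have non-empty interior. Discard the corresponding values of $v/u$. For any other $g$ and all $\beta\ne0$, the subdifferential at $(\beta,\beta g)$ lies in a line. At a first order transition its projection in the direction of $H$ is a non-degenerate interval. Its projection in some direction $F-bH$ is then a single point, and Lemma~\ref{l1}(i) applies. The interval $K$ of $F$ is $a+bI_\beta$, which gives the last claim.
\end{proof}

When several couplings vary, we apply the lemma to each with the others fixed. The exceptional set is measurable, since it is the union over $n$ of the closed sets on which the subdifferential contains a disc of radius $1/n$ for some $1/n\le|\beta|\le n$. By Fubini's theorem it has measure zero.

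\begin{proof}[Proof of Theorem~\ref{t2}]
Delete all terms that meet two blocks. This changes each observable by $o(1)$ in norm, and so affects neither $p$ nor $S_M$. The system now consists of $k$ identical independent copies. Write $A'$ for the observable per site of one copy, with $A'=A$ if $k=1$. Then $p(A')=p(A)$.

Let $\Pi$ be the projection on functions that are constant on each block. On its range the quadratic form of $1-J$ is $o(1)$. Because $\lambda_{k+1}\to\lambda>0$, the projection $\Pi$ differs by $o(1)$ in norm from the spectral projection for $\lambda_1,\dots,\lambda_k$. Therefore
\[
-o(1)\le M^\ell-\Pi\le\gamma^\ell+o(1).
\]
For any real symmetric matrix $T$ and unit vector $\psi$, the expectation of $\sum T_{xy}f_xf_y$ is $\sum T_{xy}\av{f_x\psi|f_y\psi}$. Matrix inequalities thus pass to operator inequalities. Furthermore, $N^{-1}\sum\Pi_{xy}f_xf_y$ is, up to $o(1)$, the average of $F'^2$ over the copies. Evaluating in a product of $k$ equal states, we obtain
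\begin{equation}
-o(1)\le Q_\ell(F)'-F'^2\le\gamma^\ell|F|_*^2+o(1).
\label{square}
\end{equation}

Apply Lemma~\ref{l2} to one copy, for every member of the list. Let $a,b$ be the numbers for $F$, and $a_\ell,b_\ell$ those for $Q_\ell(F)$. At a contact energy $\epsilon\in I_\beta$ of the copy, Lemma~\ref{l1}(iii) gives an equilibrium sequence in which $H'$ is sharp. Then $F'$ and $Q_\ell(F)'$ are sharp too, and (\ref{square}) yields
\[
0\le a_\ell+b_\ell\epsilon-(a+b\epsilon)^2\le\gamma^\ell|F|_*^2 .
\]
The ends $\epsilon_\pm$ are contact energies by Lemma~\ref{l1}. The middle expression equals the linear interpolation of its non-negative values at $\epsilon_\pm$, plus $b^2(\epsilon-\epsilon_-)(\epsilon_+-\epsilon)$. Hence
\begin{equation}
b^2(\epsilon-\epsilon_-)(\epsilon_+-\epsilon)\le\gamma^\ell|F|_*^2 .
\label{key}
\end{equation}
If $F$ jumps, then $b\ne0$. Letting $\ell\to\infty$, we find that $\epsilon_\pm$ are the only contact energies of the copy in $I_\beta$.

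We return to the whole system. Cover the spectrum of each copy by finitely many narrow windows. One $k$-tuple of windows accounts for the count of levels up to a constant factor. Shrinking the windows and using compactness, we obtain energies $\epsilon_1,\dots,\epsilon_k$ with mean $\epsilon$ such that
\[
S_M(\epsilon)\le\frac1k\sum_aS_M'(\epsilon_a),
\]
where $S'_M$ is the entropy of a copy. Each term is at most $\beta\epsilon_a+p(\beta H)$, with equality only at a contact energy in $I_\beta$. Thus \emph{every contact energy of the whole system in $I_\beta$ is a mean of $k$ contact energies of a copy in $I_\beta$}. It is therefore one of the points (\ref{points}). Conversely, products of the two sequences of Lemma~\ref{l1}(ii) realize all these points.

Finally, at a first order transition some $F_j$ jumps. Otherwise every $\av{F_j}$, and hence $\av H$, would have a single limit over all equilibrium sequences. This proves the last assertion.
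\end{proof}

The proof also gives a statement with only two free couplings. Let $k=1$ and $H=H^0+g_1F+g_2Q_\ell(F)$, with $\ell$ fixed. For almost all $(g_1,g_2)$, inequality (\ref{key}) says that a contact energy at relative position $\theta$ in $I_\beta$ obeys $\theta(1-\theta)(\Delta F)^2\le\gamma^\ell|F|_*^2$, where $\Delta F$ is the jump of $F$. A range $\ell$ that is logarithmic in $|F|_*/\Delta F$ thus already forces inequivalence.

\section{Application to the Blume--Emery--Griffiths Model}

We now show that one familiar model detects the criterion, with no added interactions. For $s_x=0,\pm1$ let
\begin{equation}
H=e-Dq,\qquad e=\frac1N\sum_{x<y}J_{xy}(s_x-s_y)^2,\qquad q=\frac1N\sum_xs_x^2 .
\label{beg}
\end{equation}
This is the Blume--Emery--Griffiths model~\cite{BEG} without biquadratic exchange. For $J_{xy}=1/N$ it is the Hamiltonian of Refs.~\cite{BMR,LR}, with exchange constant $2$ and crystal field $1-D$.

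\begin{theorem}\label{t3}
Let $J$ have $k$ blocks. There is $D_0>0$ such that, for almost every $D\in(0,D_0)$, the model (\ref{beg}) has a first order transition with $\beta>0$, and $S_M<S_C$ on at least half of $I_\beta$. In particular, for homogeneous $J$ the model has equivalent ensembles for all $D$ if and only if $k=\infty$.
\end{theorem}

\begin{proof}
As in Section III we work with one block, and we let $N$ denote its size. Its coupling matrix, with the missing weight put on the diagonal, has spectral gap at least $\lambda-o(1)$. With $h=\lambda/4$ and $\partial Y=J(Y,Y^c)$, we thus have for large $N$
\begin{equation}
\partial Y\ge2h|Y|\,(1-|Y|/N).
\label{iso}
\end{equation}
Put $\eta=1/(4k+2)$, take $\beta\ge\beta_1$ with $\beta_1$ large, and write $u=\beta D$.

We first exclude intermediate values of $q$. The configuration $s\equiv0$ shows that $p\ge0$, so $\av e\le(u+\ln3)/\beta+o(1)$ in equilibrium. On the other hand, (\ref{iso}) gives $e\ge2hq(1-q)$. For $0\le u\le2\ln3$ and $\beta_1$ large enough, it follows that
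\begin{equation}
\text{every sharp value of $q$ lies in }[0,\eta]\cup[1-\eta,1].
\label{gap}
\end{equation}

Next we locate a coexistence curve. In Appendix B we show that, at $D=0$ and for each large $\beta$, the Gibbs probability of $q\ge1/2$ is exponentially small in $N$. Hence $\partial p/\partial u\le1/2$ for small $u>0$. Let $u_c(\beta)>0$ be the supremum of the $u$ at which the right derivative is at most $1/2$. For $0\le u<u_c$ we have $u\le p\le\ln3+u/2$, where the first inequality comes from $s\equiv1$. Thus $u_c\le2\ln3$. By Lemma~\ref{l1}(ii) and (\ref{gap}), the left derivative at $u_c$ is at most $\eta$ and the right derivative is at least $1-\eta$. So both phases are present on the curve $D_c(\beta)=u_c(\beta)/\beta$, which tends to zero as $\beta\to\infty$.

We claim that this curve generically carries a latent heat. Take two of its points, $(\beta,D)$ and $(\tilde\beta,\tilde D)$. Let $(-e,q)$ and $(-\tilde e,\tilde q)$ be subgradients of $p$ at these points, in the variables $(\beta,u)$. Monotonicity of subgradients gives
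\[
\tilde\beta(\tilde D-D)(\tilde q-q)\ge(\tilde\beta-\beta)\,[(\tilde e-D\tilde q)-(e-Dq)] .
\]
We may choose the subgradients so that $|\tilde q-q|\ge1-2\eta$, with $\tilde q-q$ of either sign. Choosing the sign opposite to that of $\tilde D-D$, we get
\begin{equation}
(1-2\eta)\,\tilde\beta\,|\tilde D-D|\le|\tilde\beta-\beta|\;|(\tilde e-D\tilde q)-(e-Dq)| .
\label{cc}
\end{equation}
So $D_c$ is locally Lipschitz, and it takes every value in $(0,D_0)$, where $D_0=D_c(\beta_1)$. If there is no latent heat at $(\beta,D)$, then $e-Dq$ is constant on the subdifferential there. By upper semicontinuity of the subdifferential, the last factor in (\ref{cc}) tends to zero as $\tilde\beta\to\beta$. Hence $dD_c/d\beta=0$ at that point. The values of a locally Lipschitz function at such points form a null set, which proves the claim.

After discarding countably many further values of $D$, Lemma~\ref{l2} applies with $F=q$. At a contact energy $\epsilon$ of the block, $q$ is then sharp with value $a+b\epsilon$. This value is at most $\eta$ at one end of $I_\beta$ and at least $1-\eta$ at the other. By (\ref{gap}), every contact energy of the block lies within a fraction $\eta/(1-2\eta)=1/(4k)$ of the length of $I_\beta$ from one of its ends. The contact energies of the whole system are means of $k$ of these. They lie within the same distance of the points (\ref{points}), and so fill at most half of $I_\beta$. The case $k=\infty$ follows from Theorem~\ref{t1} and Proposition~\ref{p1}.
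\end{proof}

\section{Models with Long-range Interactions}

On a $d$-dimensional torus of side $L$, let $J_{xy}$ be proportional to $|x-y|^{-\alpha}$ for $x\ne y$. If $\alpha\ge d$, then $\sum_yJ_{xy}|x-y|=o(L)$. Every fixed Fourier mode then has an eigenvalue of $1-J$ that tends to zero, so $k=\infty$. This persists if $J$ is averaged with a finite-range matrix. The ensembles are therefore equivalent, even for the non-integrable exponent $\alpha=d$. If $0\le\alpha<d$, then $J_{xy}\ge{\rm const}/N$ for $x\ne y$, so $k=1$.

In the second case the physical couplings already provide the genericity we need. Let $H_{\rm sr}$ be any translation invariant finite-range quantum Hamiltonian, and $\sigma$ a one-site observable of norm at most one. Consider
\begin{equation}
H=H_{\rm sr}-g_1m-g_2B-g_4m^4,\qquad m=\frac1N\sum_x\sigma_x,\qquad B=\frac1N\sum_{x,y}J_{xy}\sigma_x\sigma_y,
\end{equation}
with $g_2>0$ and $g_4\ge0$.

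\begin{theorem}\label{t4}
Let $0\le\alpha<d$, and consider first order transitions with $\beta>0$.
\begin{enumerate}
\item[(i)] For each $g_4$ and almost all $(g_1,g_2)$, the following holds at every transition. If $m$ jumps, then $S_M<S_C$ in the whole interior of $I_\beta$. If it does not, then $S_M=S_C$ on all of $I_\beta$.
\item[(ii)] For each $g_1$ and almost all $(g_2,g_4)$, we have $S_M<S_C$ in the whole interior of $I_\beta$ at every transition at which $B$ jumps.
\end{enumerate}
\end{theorem}

With a transverse field as $H_{\rm sr}$, part (ii) covers the power-law version of the model of Ref.~\cite{DMR}.

\begin{proof}
We first show that equilibrium sequences are uniform in space. For models without short-range interactions this is known~\cite{Mori}. Tile the torus with $n^d$ cubes of side $\lfloor L/n\rfloor$. Leftover sites, and short-range terms that cross a face, cause errors $O(n/L)$, which we do not display. Let $m_c$ be the magnetization of cube $c$, and $W_n=n^{-d}\sum_c(m_c-m)^2$.

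Let $H_0$ be $H$ with $B$ replaced by $m^2$. Let $H_n$ be $H$ with $B$ and $m^4$ replaced by the averages of $m_c^2$ and $m_c^4$ over the cubes. By convexity,
\begin{equation}
H_n\le H_0-g_2W_n .
\label{cubes}
\end{equation}
Now $H_n$ describes independent cubes, each with Hamiltonian $H_0$. Hence the finite-size pressures of $\beta H_0$ satisfy $\limsup_Lp_L\le p_l+O(1/l)$ for every side $l$, as in Ref.~\cite{GT}. They therefore have a limit $p_0$, which is also the pressure of $\beta H_n$ for each fixed $n$. By (\ref{cubes}) and the variational principle, $\av{W_n}\to0$ in the Gibbs states of $\beta H_0$.

The matrix $NJ_{xy}$ discretizes an integrable function on the unit torus. Replacing each $\sigma_x$ by the magnetization of its cube thus changes $B$ by at most $\delta_n+o(1)$, where $\delta_n\to0$ as $n\to\infty$. On vectors of zero mean, $J$ lies between $-1$ and $1-\lambda+o(1)$. Up to $o(1)$, therefore,
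\begin{equation}
-W_n-\delta_n\le B-m^2\le(1-\lambda)W_n+\delta_n .
\label{sandwich}
\end{equation}
Using the Gibbs states of $\beta H_0$ as trial states and letting $n\to\infty$, we get $p(\beta H)\ge p_0$. On the other hand, (\ref{cubes}) and (\ref{sandwich}) give $H\ge H_n+g_2\lambda W_n-g_2\delta_n-o(1)$. It follows that $p(\beta H)=p_0$, with no need for a subsequence, and that every equilibrium sequence satisfies
\begin{equation}
\limsup\av{W_n}\le\delta_n/\lambda .
\label{uniform}
\end{equation}
All operators in (\ref{sandwich}) commute, so $B-m^2$ is sharp with value zero.

For (i), apply Lemma~\ref{l2} to $m$ and to $B$. For (ii), apply it to $B$ and to $m^4$. In either case the second observable is, in equilibrium, the square of the first. A contact energy therefore satisfies $(a+b\epsilon)^2=a'+b'\epsilon$. If the first observable jumps, then $b\ne0$, and $\epsilon_\pm$ are the only solutions.

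It remains to treat the case in which $m$ does not jump. Then $m$ is sharp, with one value $a$, in all equilibrium sequences. Given $\epsilon\in I_\beta$, take one with $\av H\to\epsilon$, and replace each state by the product of its marginals on the cubes. The entropy does not decrease. The quantity $n^{-d}\sum_c\av{(m_c-a)^2}$ is unchanged, and by (\ref{uniform}) it is at most $\delta_n/\lambda+o(1)$. Let $n\to\infty$ slowly with $L$. By (\ref{sandwich}), $m$, $B$ and $m^4$ are sharp with values $a$, $a^2$ and $a^4$ in both sequences. Moreover, $H_{\rm sr}$ keeps its mean up to $o(1)$ and is sharp in the product states. By Lemma~\ref{l1}(iii), $\epsilon$ is a contact energy.
\end{proof}

The proof uses uniformity only for states that attain the canonical free energy. It is therefore unaffected by the non-uniform microcanonical states found in Ref.~\cite{Mori}.

\section{Conclusions and perspectives}

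Ensemble inequivalence is possible exactly when the couplings cannot be fragmented. For homogeneous systems this can be read off the spectrum of the coupling matrix. The same spectrum fixes the energies at which the ensembles agree at a generic first order transition. Mean-field models, power-law models with $\alpha<d$ and sparse expanders are all instances of the case $k=1$.

Our results locate the region where $S_M<S_C$, but they do not give $S_M$ inside it. In particular, they do not decide whether the loss of concavity appears as a negative specific heat, as a temperature jump, or as both. It would be useful to estimate $S_C-S_M$ in terms of $\lambda$, which would describe the crossover as $\alpha\to d$. One may also ask whether a model with no adjustable coupling, such as the three-state Potts model, has inequivalent ensembles for every homogeneous $J$ with finite $k$.

\appendix
\section{}

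Here we prove Proposition~\ref{p1}. It is close to known results on multi-way partitions~\cite{LOT}, and Mimura~\cite{Mimura} obtained invariant blocks in vertex-transitive graphs from a gap between isoperimetric constants. We give a direct proof for weighted graphs.

If $J$ is fragmentable, then for any $j$ we can merge the parts into $j$ groups of size $N/j+o(N)$. Their indicator functions span a space on which the form of $1-J$ is $o(1)$. Thus $\lambda_j\to0$ for all $j$, that is, $k=\infty$.

Let $P$ be the spectral projection of $1-J$ on $[0,\theta]$, of rank $r$. It commutes with the group, so $P_{xx}=r/N$. The vectors $\phi(x)=(N/r)^{1/2}P\delta_x$ therefore have unit length, and their mutual distances are invariant under the group. Taking traces gives
\begin{equation}
\frac1N\sum_{x,y}J_{xy}|\phi(x)-\phi(y)|^2\le2\theta,\qquad
\frac1{N^2}\sum_{x,y}[\phi(x)\cdot\phi(y)]^2=\frac1r .
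\label{embed}
\end{equation}

Suppose $k=\infty$, so that $r\to\infty$ for each $\theta>0$. Following Goemans and Williamson~\cite{Goemans}, partition the sites by $t$ independent random hyperplanes through the origin. One hyperplane separates $x$ from $y$ with probability equal to their angle divided by $\pi$, which is at most $|\phi(x)-\phi(y)|/2$. All but a fraction $4/r$ of the pairs make an angle of at least $\pi/3$. By (\ref{embed}), some partition satisfies
\[
\kappa+\sum_a(|V_a|/N)^2\le t\sqrt{\theta/2}+(2/3)^t+4/r .
\]
Taking $t$ large, then $\theta$ small, then $N$ large shows that $J$ is fragmentable.

Suppose now that $k$ is finite, and take $\theta=\lambda_k$, so that $r=k$ for large $N$. Identify the range of $P$ with ${\bf R}^k$. Let $\nu$ be a subsequential limit of the distribution of $\phi(x)$ for uniform $x$. Its matrix of second moments is $1/k$ times the identity.

Let $v$ be a Lipschitz function on the sphere. By (\ref{embed}), the form of $1-J$ on $v\circ\phi$ is $o(N)$. Since $\lambda>0$, the mean square distance of $v\circ\phi$ from the span of the coordinates of $\phi$ tends to zero. Hence the $k$ coordinates span $L^2(\nu)$, and $\nu$ consists of exactly $k$ atoms. The second moments force these atoms to be orthonormal vectors, each of weight $1/k$.

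The fraction of sites $y$ with $|\phi(y)-\phi(x)|<\delta$ does not depend on $x$, by transitivity. It is at least $1/k-o(1)$, as one sees by choosing $\phi(x)$ near an atom. So \emph{every} $\phi(x)$ lies within $o(1)$ of an atom. For large $N$, the relation $|\phi(x)-\phi(y)|<1$ is therefore an invariant equivalence relation with $k$ classes. These are the blocks, and (\ref{embed}) gives $\kappa\le2\lambda_k\to0$.

\section{}

We prove the estimate used in Section IV: at $D=0$ and large fixed $\beta$, the event $q\ge1/2$ has exponentially small probability. By (\ref{iso}), $\partial Y\ge h|Y|$ whenever $|Y|\le N/2$. Also
\[
Ne\ge\partial\{s=1\}+\partial\{s=-1\}.
\]
If $q\ge1/2$ and neither of the values $\pm1$ occupies half of the sites, then $e\ge h/2$. These configurations have total weight at most $3^Ne^{-\beta hN/2}\le1$. By symmetry it remains to bound the weight $Z_+$ of the configurations with at least $N/2$ spins equal to $1$. Put $Y=\{s\ne1\}$ and sum over the set $\{s=-1\}\subset Y$. This gives
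\begin{equation}
Z_+\le\sum_{|Y|\le N/2}e^{-\beta\partial Y}z^{|Y|},\qquad z=1+e^{-\beta h}.
\end{equation}

For a lower bound on the partition function $Z$, let instead $Y=\{s\ne0\}$. Then $Ne=\partial Y+4J(\{s=1\},\{s=-1\})$. Open each bond inside $Y$ independently with probability $1-e^{-4\beta J_{xy}}$. By the Fortuin--Kasteleyn identity~\cite{FK}, the sum over the signs equals the expectation of $2^c$, where $c$ is the number of clusters. For $n\le N/2$ define
\[
w(n,c)=\sum_{|Y|=n}e^{-\beta\partial Y}\,{\rm Prob}_Y(c\text{ clusters}).
\]
We then have
\begin{equation}
Z_+\le\sum_{n,c}w(n,c)z^n,\qquad Z\ge Z_0:=\sum_{n,c}w(n,c)2^c\ge\tfrac12(1+e^{-\beta})^N,
\label{zz}
\end{equation}
where the last step uses $\partial Y\le|Y|$.

If $Y$ has $c$ clusters, it has an open spanning forest with $c$ roots. There are $\binom Nc$ choices of roots and at most $4^n$ plane forests with $n$ vertices. Summing over the position of any other vertex, given its parent, contributes at most $4\beta$. Since $z\le2$, we obtain for large $\beta$
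\[
w(n,c)z^n\le\binom Nc\xi^n,\qquad \xi=32\beta e^{-\beta h}\le\min\{1/2,\,e^{-\beta h/2}\}.
\]
Put $r=4/h$, and take $\beta$ so large that $z^r\le\sqrt2$. Let $a\in(0,1/2)$ solve $-a\ln a-(1-a)\ln(1-a)=e^{-2\beta}$. We bound the first sum in (\ref{zz}) by considering three classes of terms.
\begin{enumerate}
\item Those with $n\ge rc$ add up to at most $2(1+\xi^r)^N\le2\exp(Ne^{-2\beta})$.
\item Those with $c\le aN$ add up to at most $2\sum_{c\le aN}\binom Nc\le2\exp(Ne^{-2\beta})$.
\item In all others $z^n\le2^{c/2}\le2^{c-aN/2}$, so they add up to at most $2^{-aN/2}Z_0$.
\end{enumerate}
For large $\beta$ we have $e^{-2\beta}<\ln(1+e^{-\beta})$. By (\ref{zz}), the ratio $(1+2Z_+)/Z$ is then exponentially small in $N$, as required.

\begin{thebibliography}{99}
\bibitem{Ruelle} D.~Ruelle, \emph{Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969).
\bibitem{Thirring} P.~Hertel and W.~Thirring, \emph{Ann. Phys.} {\bf 63} (1971) 520.
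\bibitem{BMR} J.~Barr\'e, D.~Mukamel and S.~Ruffo, \emph{Phys. Rev. Lett.} {\bf 87} (2001) 030601.
\bibitem{Review} A.~Campa, T.~Dauxois and S.~Ruffo, \emph{Phys. Rep.} {\bf 480} (2009) 57.
\bibitem{LR} F.~Leyvraz and S.~Ruffo, \emph{J. Phys. A} {\bf 35} (2002) 285; arXiv:cond-mat/0112124.
\bibitem{EHT} R.~S.~Ellis, K.~Haven and B.~Turkington, \emph{J. Stat. Phys.} {\bf 101} (2000) 999.
\bibitem{Touchette} H.~Touchette, \emph{J. Stat. Phys.} {\bf 159} (2015) 987.
\bibitem{BB} F.~Bouchet and J.~Barr\'e, \emph{J. Stat. Phys.} {\bf 118} (2005) 1073.
\bibitem{Mori} T.~Mori, arXiv:1205.5128 and arXiv:1310.3458.
\bibitem{DMR} N.~Defenu, D.~Mukamel and S.~Ruffo, \emph{Phys. Rev. Lett.} {\bf 133} (2024) 050403; arXiv:2403.06673.
\bibitem{BG} J.~Barr\'e and B.~Gon\c{c}alves, \emph{Physica A} {\bf 386} (2007) 212; arXiv:0705.2385.
\bibitem{SH} G.~M.~Sommers and D.~A.~Huse, arXiv:2607.20421.
\bibitem{HJP} T.~Helmuth, M.~Jenssen and W.~Perkins, arXiv:2006.11580.
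\bibitem{DZ} H.~Du and Y.~Zhou, arXiv:2505.24283.
\bibitem{Israel} R.~B.~Israel, \emph{Convexity in the Theory of Lattice Gases} (Princeton University Press, 1979).
\bibitem{GW} E.~Glasner and B.~Weiss, \emph{Geom. Funct. Anal.} {\bf 7} (1997) 917.
\bibitem{Friedman} J.~Friedman, \emph{Mem. Amer. Math. Soc.} {\bf 195} (2008) no.~910.
\bibitem{RLL} A.~Ram\'{\i}rez-Hern\'andez, H.~Larralde and F.~Leyvraz, \emph{Phys. Rev. Lett.} {\bf 100} (2008) 120601.
\bibitem{KS} R.~Koteck\'y and S.~B.~Shlosman, \emph{Commun. Math. Phys.} {\bf 83} (1982) 493.
\bibitem{MS} G.~Moshkovitz and A.~Shapira, arXiv:1502.00409; F.~Vigolo, arXiv:2001.01522.
\bibitem{BEG} M.~Blume, V.~J.~Emery and R.~B.~Griffiths, \emph{Phys. Rev. A} {\bf 4} (1971) 1071.
\bibitem{GT} F.~Guerra and F.~L.~Toninelli, \emph{Commun. Math. Phys.} {\bf 230} (2002) 71.
\bibitem{LOT} J.~R.~Lee, S.~Oveis Gharan and L.~Trevisan, \emph{J. ACM} {\bf 61} (2014) 37.
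\bibitem{Mimura} M.~Mimura, arXiv:1403.2322.
\bibitem{Goemans} M.~X.~Goemans and D.~P.~Williamson, \emph{J. ACM} {\bf 42} (1995) 1115.
\bibitem{FK} C.~M.~Fortuin and P.~W.~Kasteleyn, \emph{Physica} {\bf 57} (1972) 536.
\end{thebibliography}

\end{document}
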